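\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,total={6in,8in}]{geometry}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}

\title{The Optimal Elekes--Szab\'o Exponent and the Bombieri--Lang Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming the Bombieri--Lang conjecture, we determine the exponent in the Elekes--Szab\'o problem over $\Q$, and over every number field. If $F(x,y,z)$ is irreducible and its zero set is not parametrised by a one-dimensional algebraic group, then
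\[
|Z(F)\cap (A\times B\times C)|\ll n^{3/2+\eps}
\]
for all sets $A,B,C$ of size $n$. The exponent is optimal, and each excluded polynomial has $\gg n^2$ zeros on suitable products over a finite extension.

For the polynomials $q(x,y,z)^2-p(x,y)$ of Makhul, Roche-Newton, Stevens and Warren, we lower every superlinear exponent in their theorem. We reach $n^{1+\eps}$ when $p$ has degree at least three in each variable. The Uniformity Conjecture alone gives the exponent $7/4$, in place of $9/5$. We include applications to distinct distances and to sums and products along graphs.
\end{abstract}

\section{Introduction}

A surface in three-space should meet a Cartesian product in few points, unless a group is responsible for its equation. The Elekes--Szab\'o problem asks how few. Throughout, $K$ is a number field and $Z(F)$ is the zero set of $F\in K[x,y,z]$. We put
\[
N_F(n)=\max\{|Z(F)\cap(A\times B\times C)|:\ A,B,C\subset K,\ |A|=|B|=|C|=n\}.
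\]
The notation $X\ll Y$ means $X\le cY$. Unless we say otherwise, $c$ depends only on $K$, on the degree $d$ of the polynomial, and on $\eps>0$.

Elekes and Szab\'o \cite{ES} proved a power saving over $n^2$ unless $F$ is \emph{degenerate}, meaning that $Z(F)$ is locally given by an equation $\varphi_1(x)+\varphi_2(y)+\varphi_3(z)=0$. Raz, Sharir and de Zeeuw \cite{RSZ} obtained the exponent $11/6$, and Solymosi and Zahl \cite{SZ} lowered it to $12/7$ over the reals. In the other direction, the non-degenerate polynomial $(x-y)^2+x-z$ has $N_F(n)\gg n^{3/2}$, see \cite{MRWZ}.

Makhul, Roche-Newton, Stevens and Warren \cite{MRSW} brought arithmetic to the problem. They considered $F=q(x,y,z)^2-p(x,y)$ over $\Q$, with $p(a,y)$ free of repeated roots for $a\in A$. Under the Uniformity Conjecture, and up to two error terms, their bound is
\begin{equation}\label{old}
n^{2-1/s},\qquad s=\lceil 5/\deg_y p\rceil .
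\end{equation}
It applies to some degenerate polynomials, such as $z^2-x-y$. Our aim is to find the true exponent and the true set of exceptions.

\subsection{The two conjectures}

\begin{conjecture}[Bombieri--Lang]
The rational points of a positive-dimensional variety of general type over a number field are not Zariski dense.
\end{conjecture}

\begin{conjecture}[Uniformity over $K$]
The number of $K$-points on a smooth curve of genus $g\ge2$ over $K$ is bounded in terms of $g$ and $K$.
\end{conjecture}

Caporaso, Harris and Mazur \cite{CHM} deduced the second conjecture from the first. In \cite{MRSW}, following \cite{AABL,SS}, it is applied to the curve of common neighbours of a few vertices in a graph. We replace this star by a larger graph, and the curve by a variety of high dimension. The main work is to show that this variety has general type.

\section{Main Results}

\subsection{Elekes--Szab\'o type theorems}

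\begin{definition}
A polynomial $F$ is \emph{special} if there are a connected one-dimensional algebraic group $\GG$ over $\overline{\Q}$ and non-constant rational functions $f,g,h$ on $\GG$ such that $F(f(u),g(v),h(u+v))=0$ identically.
\end{definition}

Groups appear in \cite{ES,BB} through finite correspondences, whereas here $f,g,h$ are single-valued. Special polynomials are degenerate, but $z^2-x-y$ is degenerate without being special.

\begin{theorem}\label{main}
Let $F\in K[x,y,z]$ be absolutely irreducible and involve all three variables.
\begin{enumerate}
\item[(i)] Suppose that $F$ is not special. Then the Bombieri--Lang conjecture implies
\[
N_F(n)\ll n^{3/2+\eps},
\]
and the Uniformity Conjecture over $K$ implies $N_F(n)\ll n^{7/4}$.
\item[(ii)] Suppose that $F$ is special. Then, unconditionally and with constants depending on $F$, either $N_F(n)\ll n$ or $N_F(n)\gg n^2$. The latter holds after a finite extension of $K$.
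\end{enumerate}
\end{theorem}

The example from \cite{MRWZ} shows that $3/2$ is optimal. The bound $n^{7/4}$ is weaker than that of \cite{SZ} where both apply, and its interest is for degenerate $F$.

For the family of \cite{MRSW} we can often go well below $3/2$.

\begin{theorem}\label{squares}
Assume the Bombieri--Lang conjecture. Let $p\in K[x,y]$ be squarefree and not of the form $u(x)v(y)$. Let $\vartheta=3/2$, $4/3$ or $1$ according as neither, one or both of $\deg_xp$ and $\deg_yp$ are at least $3$. Then for all $A,B\subset K$ of size at most $n$,
\[
|\{(a,b)\in A\times B:\ p(a,b)\text{ is a square in }K\}|\ll n^{\vartheta+\eps}.
\]
\end{theorem}

It follows that $F=q^2-p$ has $O(n^{\vartheta+\eps}+L_F|C|)$ zeros in $A\times B\times C$. Here, as in \cite{MRSW}, $L_F$ counts the pairs $(a,b)$ with $F(a,b,z)\equiv0$. The other error term of \cite{MRSW}, which counts common roots, has disappeared. Square factors of $p$ can be discarded at a cost of $O(n)$ pairs. For $p=u(x)v(y)$ and $s\ge2$, the common-root term makes the bound of \cite{MRSW} trivial. The exponents compare as follows; for $\deg_yp\ge5$ the bound \eqref{old} is already linear.
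\[
\begin{array}{c|cccc}
\deg_y p&1&2&3\text{ or }4&3\text{ or }4,\text{ and }\deg_xp\ge3\\ \hline
\text{\cite{MRSW}}&9/5&5/3&3/2&3/2\\
\text{Theorem \ref{squares}}&3/2&3/2&4/3&1
\end{array}
\]
The first two columns are sharp: take $p=x-y$ on $\{1,\dots,n\}$, and $p=xy(x-y)$ on $\{1,1/2,\dots,1/n\}$. In the last column $\eps$ cannot be removed. Indeed, take $p=(x-y)^3-2$, and choose $k$ abscissae of rational points on $z^2=t^3-2$ with distinct subset sums. These $n=2^k$ sums give $\gg n\log n$ pairs. We do not claim that $4/3$ is sharp, and we have not reached $3/2$ from Uniformity alone.

Theorem \ref{main}(i) rests on a bound that does not involve $C$. Let $F$ be absolutely irreducible and involve $z$. Let $L$ be the function field of $Z(F)$ over $\C$, and let $X$ be the normalisation of $\PP^1_x\times\PP^1_y$ in $L$. A prime divisor of $X$ is \emph{moving} if neither $x$ nor $y$ is constant on it. Let $R$ be the reduced sum of the moving divisors along which $X\to\PP^1\times\PP^1$ ramifies. We say that $F$ is \emph{ramified over $(x,y)$} if $R\ne0$. Put
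\[
G_F=\{(a,b)\in K^2:\ F(a,b,c)=0\text{ for some }c\in K\}.
\]

\begin{theorem}\label{graph}
Let $F$ be ramified over $(x,y)$, let $A,B\subset K$ be finite, and let $G=G_F\cap(A\times B)$. The Bombieri--Lang conjecture implies
\[
|G|\ll |A|^{3/4+\eps}|B|^{3/4}+|A||B|^{1/2}+|A|^{1/2}|B|.
\]
The Uniformity Conjecture over $K$ implies $|G|\ll|A||B|^{3/4}+|B|$.
\end{theorem}

When $A$ and $B$ are intervals of integers, the exponent $3/2$ is that of Cohen's bound for thin sets \cite[Chapter 13]{Serre}.

\subsection{Applications: Discrete Geometry}

\begin{corollary}\label{circles}
Assume the Bombieri--Lang conjecture, and take $n$ circles centred at each of two distinct points of $\Q^2$. Then $O(n^{3/2+\eps})$ rational points lie on a circle from each family. If the radii are rational, the bound is $O(n^{1+\eps})$.
\end{corollary}

Thus, from one of any two rational points, a set $P\subset\Q^2$ has $\gg|P|^{2/3-\eps}$ distinct distances. The exponent in \cite{MRSW} is $3/5$. Likewise, three families of $n$ circles with rational radii and non-collinear rational centres have $O(n^{1+\eps})$ triple points, since such points are rational. The bound in \cite{MRSW} is $O(n^{3/2})$.

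\subsection{Applications: Arithmetic Combinatorics}

Write $A+_GB$ and $A\cdot_GB$ for the sums and products along the edges of $G\subset A\times B$.

\begin{corollary}\label{sumprod}
Assume the Bombieri--Lang conjecture, and let $A,B\subset\Q$ and $\alpha,\beta\in\Q\setminus\{0\}$. Then both $|A+_GB|+|A\cdot_GB|$ and $|A\cdot_GB|+|(A+\alpha)\cdot_G(B+\beta)|$ are $\gg|G|^{2/3-\eps}$.
\end{corollary}

The earlier conditional exponent was $3/5$, see \cite{SS,MRSW}. For sums and products along matchings of polynomially bounded integers, $2/3-\eps$ is known unconditionally \cite{AABL}.

\section{Proofs of Theorems \ref{squares} and \ref{graph}}

\subsection{Rooted graphs}

A \emph{rooted graph} $H$ is a bipartite graph with an $x$-side and a $y$-side, in which some vertices are \emph{roots} and the rest are \emph{inner}. We use four families.
\begin{itemize}
\item $S_s$ is a star with $s$ roots and an inner centre on the $y$-side.
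\item $D_\ell$ has layers $0,\dots,2\ell$ of two vertices each, with consecutive layers completely joined. The even layers form the $x$-side, and layers $0$ and $2\ell$ are the roots.
\item $T_\ell$ arises from a tree with $\ell$ vertices of degree four and $2\ell+2$ leaves by subdividing every edge once. The new vertices form the $y$-side, and the leaves are the roots. It has $6\ell+3$ vertices.
\item $P_\ell$ is a path with $\ell$ inner vertices, rooted at both ends.
\end{itemize}
These choices are suggested by extremal graph theory, in particular by the rooted trees of Bukh and Conlon \cite{BC} and by Janzer's work on blow-ups of cycles \cite{Janzer}.

Give each vertex a variable $t_v$ and each edge a variable $z_e$. Consider the equations $F(t_u,t_v,z_e)=0$, one for each edge $e=uv$ with $u$ on the $x$-side. A component of their zero set is \emph{main} if the $t_v$ are algebraically independent on it. We say that $H$ has \emph{general type for $F$} if, for each main component, every component of the geometric generic fibre over the root variables has general type.

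Let $k_1$ and $k_2$ be the algebraic closures of $\C(x)$ and $\C(y)$ in $L$, and let $g_i$ be the genus of the curve $L/k_i$. Thus $g_1$ is the genus of a component of a general slice $x=a$.

\begin{proposition}\label{gt}
Let $F$ be ramified over $(x,y)$. The following have general type for $F$:
\begin{enumerate}
\item[(a)] $S_s$, if $s\ge\max(1,4-2g_1)$;
\item[(b)] $D_\ell$, if $g_1=g_2=0$;
\item[(c)] $T_\ell$, if $F=z^2-p$ with $p$ squarefree, $g_1=1$ and $g_2=0$;
\item[(d)] $P_\ell$, if $F=z^2-p$ with $p$ squarefree and $g_1=g_2=1$.
\end{enumerate}
\end{proposition}

We first deduce the theorems from this proposition. A \emph{copy} of $H$ is a choice of values $t_v$, not necessarily distinct, that sends every edge into $G_F$. Call $F$ \emph{$(H,M)$-rigid} if there is a non-zero polynomial $\Phi$ in the $t_v$, of degree at most $M$, such that any values at the roots extend to at most $M$ copies with $\Phi\ne0$.

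\subsection{From general type to rigidity}

We need Abramovich's fibred power theorem \cite{Ab}. It states that if $\mathcal W\to S$ is a smooth projective family of positive-dimensional varieties of general type over an irreducible complex base, then some fibred power $\mathcal W^m_S$ dominates a positive-dimensional variety of general type. Our use of it is modelled on \cite{CHM,AV}.

Let $K^*$ be an ultrapower of $K$ along a non-principal ultrafilter on $\mathbb N$. It has the cardinality of the continuum, so we may embed it in $\C$.

\begin{lemma}\label{rigid}
Let $F_i\in K[x,y,z]$ have bounded degree, and suppose that $H$ has general type for their ultraproduct $F^*$. Assume the Bombieri--Lang conjecture or, if $H$ is a star, just Uniformity over $K$. Then for some $M$, almost all $F_i$ are $(H,M)$-rigid.
\end{lemma}

\begin{proof}
We first claim that a geometrically irreducible variety $W/K^*$ of general type and positive dimension does not have dense $K^*$-points. For curves this follows from Uniformity and \L o\'s's theorem. In general, take $W$ smooth and projective. Write it as the fibre of a family $\mathcal W\to S$ as above, defined over $K$, at a point of $S(K^*)$ that is generic over $K$. The base is geometrically irreducible, since $K$ is algebraically closed in $K^*$. If $W(K^*)$ is dense, then $\mathcal W_S^m(K^*)$ lies in no proper closed subset defined over $K$. By \L o\'s's theorem, $\mathcal W_S^m(K)$ is dense for every $m$. The dominant map given by Abramovich's theorem can be specialised to one defined over a number field, and this contradicts the Bombieri--Lang conjecture.

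Being $(H,M)$-rigid is a first-order property, so it is enough to prove it for $F^*$ over $K^*$. Let $k_0\subset K^*$ be a countable field of definition of $F^*$, and suppose that no $M$ works. By countable saturation, there are root values $r$ with infinitely many extensions to copies, each having coordinates algebraically independent over $k_0$. Lift these copies by choosing $z_e\in K^*$. Infinitely many lifts lie on one component $V'$ of the fibre over $r$, and they are generic on it over $\overline{k_0(r)}$. By hypothesis $V'$ has general type.

The Zariski closure of these lifts has a positive-dimensional component $W$, which has dense $K^*$-points and contains a generic point of $V'$. Such a subvariety has general type. Indeed, it is the generic member of a family covering $V'$. Cut the family down until its total space is generically finite over $V'$, and so of general type, and apply easy addition of Kodaira dimensions. This contradicts the claim.
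\end{proof}

\subsection{Counting}

\begin{lemma}\label{count}
Let $F$ be $(H,M)$-rigid and let $G=G_F\cap(A\times B)$. The following hold with constants depending on $H$ and $M$.
\begin{enumerate}
\item[(i)] If $H=S_s$, then $|G|\ll|A||B|^{1-1/s}+|B|$.
\item[(ii)] If $H$ is a tree with $v$ vertices and $\rho$ roots, and $|A|,|B|\le n$, then $|G|\ll n^{1+\rho/v}$.
\item[(iii)] If $H=D_\ell$, then $|G|\ll|A|^{3/4+1/(4\ell)}|B|^{3/4}+|A||B|^{1/2}+|A|^{1/2}|B|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Discard the at most $M$ vertices $b$ with $\Phi(\cdot,b)\equiv0$, and those of degree below $2M$. By the Schwartz--Zippel lemma, each remaining $b$ is the centre of at least $\deg(b)^s/2$ copies with $\Phi\neq0$. Hence $\sum\deg(b)^s\le2M|A|^s$, and H\"older's inequality gives the bound.

(ii) Pass to a subgraph of minimum degree $\delta\ge|G|/(2n)$, where we may assume $\delta>M$. Embed the tree one vertex at a time, avoiding at each step the at most $M$ values that make $\Phi$ vanish identically. This gives $(\delta-M)^v\le Mn^\rho$.

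(iii) For $\mathbf u$ in $A^2$ or $B^2$, let $d(\mathbf u)$ be the number of common neighbours of its entries. Put
\[
Q=\sum_{\mathbf u\in A^2}d(\mathbf u)^2=\sum_{\mathbf u\in B^2}d(\mathbf u)^2,\qquad \Lambda=\frac{Q^{1/2}}{\max(|A|,|B|)}.
\]
Two applications of Cauchy--Schwarz give $|G|^4\le|A|^2|B|^2Q$. We may therefore assume that $\Lambda$ is large in terms of $\ell$ and $M$.

Build a random copy $\mathbf u_0,\dots,\mathbf u_{2\ell}$ as follows. Choose $\mathbf u_0\in A^2$ with probability $d(\mathbf u_0)^2/Q$, and let $\mathbf u_{i+1}$ consist of two independent uniform common neighbours of $\mathbf u_i$. Each $\mathbf u_i$ then has law $d(\cdot)^2/Q$. A given copy has probability $Q^{-1}\prod_{i=1}^{2\ell-1}d(\mathbf u_i)^{-2}$. Call $\mathbf u\in A^2$ \emph{light} if $d(\mathbf u)^2<Q/(8\ell|A|^2)$, and similarly for $B^2$. With probability at least $3/4$, none of $\mathbf u_0,\dots,\mathbf u_{2\ell-1}$ is light.

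Substitute the $\mathbf u_i$ into $\Phi$ in order. It becomes identically zero at the first step only if $\mathbf u_0$ lies on a fixed curve of degree at most $M$. Such a curve consists of at most $M$ vertical lines and at most $M$ further points above each $a$. As $d(a,a')\le\min(\deg a,\deg a')$, this event has probability at most
\[
\frac{2M}{Q}\sum_{a\in A}\deg(a)^2=\frac{2M}{Q}\sum_{\mathbf u\in B^2}d(\mathbf u)\le\frac{2M}{\Lambda}.
\]
At a later step following a pair that is not light, the probability is $O(1/\Lambda)$ by Schwartz--Zippel.

So with probability at least $1/2$ we get a copy with $\Phi\ne0$ and with none of $\mathbf u_0,\dots,\mathbf u_{2\ell-1}$ light. There are at most $M|A|^4$ such copies. Therefore
\[
1\ll|A|^4\,Q^{-1}(|A|^2/Q)^{\ell-1}(|B|^2/Q)^{\ell},
\]
that is, $Q\ll|A|^{1+1/\ell}|B|$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{squares} and \ref{graph}]
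Suppose that a bound in Theorem \ref{graph} fails by a factor $i$ for a polynomial $F_i$, for every $i$. The ultraproduct $F^*$ is absolutely irreducible and ramified over $(x,y)$. For otherwise $Z(F^*)$ is birational to a finite \'etale cover of a product of open subsets of $\PP^1$. This is witnessed by finitely many polynomial identities, so it would hold for almost all $F_i$.

Apply Proposition \ref{gt} to $F^*$. For the bound under Uniformity, use $S_4$. For the other bound, use $S_2$ if $g_1\ge1$, its mirror image if $g_2\ge1$, and $D_\ell$ with $\ell>1/\eps$ otherwise. In each case Lemmas \ref{rigid} and \ref{count} give a contradiction.

For Theorem \ref{squares}, the polynomial $F=z^2-p$ is ramified over $(x,y)$, because $p$ has an irreducible factor over $\C$ involving both variables. This settles $\vartheta=3/2$. The hypotheses on $p$ pass to ultraproducts, and $g_1=\lfloor(\deg_yp-1)/2\rfloor$, $g_2=\lfloor(\deg_xp-1)/2\rfloor$. By symmetry assume $g_1\ge g_2$. Argue as before, using $S_1$ if $g_1\ge2$, $T_\ell$ if $(g_1,g_2)=(1,0)$, and $P_\ell$ if $(g_1,g_2)=(1,1)$. As $\ell\to\infty$, the ratio $\rho/v$ tends to $1/3$ for $T_\ell$ and to $0$ for $P_\ell$.
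\end{proof}

\section{Proof of Proposition \ref{gt}}

\subsection{Stars}

Part (a) extends the observation in \cite{AABL} that four translates into the squares suffice. A component $W$ of the fibre is a component of the fibre product, over the $y$-line, of components $W_i$ of the slices $x=t_i$. All the maps $W\to W_i$ have the same degree $m$.

Since $R\neq0$, the curve $W_i$ has a ramification point above some $\tau_i\in\overline{\C(t_i)}\setminus\C$. The other $W_j$ are unramified above $\tau_i$. So this point has $m$ preimages in $W$, and for $i\ge2$ they all ramify over $W_1$. The Riemann--Hurwitz formula gives $2g(W)-2\ge m(2g_1-2+s-1)>0$.

\subsection{A criterion on the surface}

We reduce the other parts to statements about $X$. Our valuations are trivial on $\C$, and are either trivial or positive integer multiples of divisorial valuations. This class is closed under restriction to subfields.

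For such a valuation $\mu$, let $\cM_\mu$ be the module generated over its valuation ring by all the forms $d\log w$. If $\mu$ is non-trivial, a basis consists of $d\log$ of a uniformiser and the differentials of lifts of a transcendence basis of the residue field. These modules are compatible with inclusions of fields, and a basis remains a basis in a finite extension.

For a coordinate $t$, let $\theta_t$ be $d\log(t-\sigma)$ if $\mu(t-\sigma)>0$ for some $\sigma\in\C$. Let it be $d\log t$ if $\mu(t)<0$, and $dt$ otherwise. In every case $\theta_t$ is part of a basis of $\cM_\mu$. Put $a_t(\mu)=\mu(dt/\theta_t)$.

For $\mu$ on $L$, let $j(\mu)\ge0$ be the valuation of $\theta_x\wedge\theta_y$ relative to a generator of $\wedge^2\cM_\mu$. For a prime divisor $P$ of $X$, the number $j(\ord_P)$ is the ramification index if $P$ is moving, and is $0$ otherwise.

We allow rational powers of functions, working in $L^\times\otimes\Q$. Call $\phi_1$ \emph{$1$-logarithmic} if it is a weighted geometric mean of functions $\partial_y\log w$, with $w$ in a finite extension of $L$. Since $\theta_x\wedge d\log w\in\wedge^2\cM_\mu$, such a $\phi_1$ satisfies
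\begin{equation}\label{b}
b_1(\mu):=\mu(\phi_1)+a_y(\mu)+j(\mu)\ge0\qquad\text{for all }\mu.
\end{equation}
Define $2$-logarithmic functions and $b_2$ by exchanging $x$ and $y$.

Let $\Delta_1$ be the closure in $X$ of the divisor of $dy$ on the curve $L/k_1$. Its coefficient at $P$ is $0$ if $x$ is constant on $P$, and $a_y+j-1$ otherwise. Define $\Delta_2$ symmetrically. Write $\deg_iD$ for the degree of a divisor $D$ on the curve $L/k_i$, and put $m_i=\deg_iR\ge1$. Note that $\deg_2\Delta_1\ge m_2$ and $\deg_1\Delta_2\ge m_1$.

Let $H$ be $D_\ell$, $T_\ell$ or $P_\ell$. Put $(\alpha,\beta)=(\frac14,\frac14)$, $(\frac14,\frac12)$ or $(\frac12,\frac12)$ respectively, so that the inner vertices on the two sides have degrees $1/\alpha$ and $1/\beta$. With $\gamma=1-\alpha-\beta$, define
\begin{align*}
E(\phi)&=\dv\phi+\beta\Delta_1+\alpha\Delta_2+\gamma R,\\
c_\phi(\mu)&=\mu(\phi)+\alpha a_x(\mu)+\beta a_y(\mu)+(\alpha+\beta)j(\mu).
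\end{align*}

\begin{lemma}\label{crit}
The graph $H$ has general type for $F$ under the following conditions.
\begin{enumerate}
\item[(A)] $E(\phi)\ge0$ for some $\phi=\phi_1^\beta\phi_2^\alpha$ in which $\phi_i$ is $i$-logarithmic.
\item[(B)] $E(1)$ is $\Q$-linearly equivalent to an effective divisor $E(\phi')$ whose support contains the poles of $x$ and of $y$.
\item[(C)] (Only for $H=P_\ell$.) If $\mu$ is centred at a point $(\sigma,\tau)$ of $\PP^1\times\PP^1$ and $c_\phi(\mu)=0$, then the fibres $x=\sigma$ and $y=\tau$ lie in the support of $E(\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a smooth projective model of a main component on which every $t_v$ is a morphism to $\PP^1$. Each edge $e$ gives an embedding $L\to\C(V)$. For $\psi\in L^\times\otimes\Q$ with images $\psi_e$, put
\[
\omega_\psi=\prod_e\psi_e\cdot\bigwedge_vdt_v .
\]
Its divisor is $\Q$-linearly equivalent to the canonical divisor. Let $\nu$ be the valuation of a prime divisor of $V$ that dominates the space of root variables, and let $\nu_e$ be its restriction to $L$ along $e$. We claim that for every edge $e_0$,
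\begin{equation}\label{key}
1+\nu(\omega_\psi)\ge\sum_ec_\psi(\nu_e)+\gamma j(\nu_{e_0}).
\end{equation}

Take a forest in $H$ and orient each of its trees away from one vertex. Along an edge $e$ from $u$ to $v$ we can write $\theta_{t_v}=\lambda\theta_{t_u}+\lambda'\xi$, with $\xi\in\cM_{\nu_e}$ and $\nu(\lambda')=j(\nu_e)$. Replacing $\theta_{t_v}$ by $\lambda'\xi$ is a unitriangular change, and a top wedge of elements of $\cM_\nu$ has at most a simple pole. Hence
\[
1+\nu\Big(\bigwedge_vdt_v\Big)\ge\sum_va_{t_v}(\nu)+\sum_{e\text{ in the forest}}j(\nu_e).
\]
Since $a_{t_v}(\nu)=0$ at the roots, the first sum equals $\sum_e(\alpha a_x+\beta a_y)(\nu_e)$. If $H$ is a tree, we get \eqref{key} by taking the whole tree.

If $H=D_\ell$, order the vertices starting with the ends of $e_0$, then the other two vertices of their layers, and then outwards layer by layer. With $e_0$ doubled, each vertex has at most two edges to earlier vertices. So $H$ is the union of two forests that both contain $e_0$, and averaging over them gives \eqref{key}.

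Now suppose that $E(\psi)\ge0$, and let $E_P$ be its coefficient at $P$. The definitions give
\[
c_\psi(\ord_P)=
\begin{cases}
E_P+\alpha&\text{if $x$ is constant on }P,\\
E_P+\beta&\text{if $y$ is constant on }P,\\
E_P+\alpha+\beta-\gamma\mathbf 1_{P\subset R}&\text{if $P$ is moving.}
\end{cases}
\]
In the last case $c_\psi\ge0$ and $c_\psi+\gamma j\ge1$, because $j\ge2$ on $R$.

Let $U$ be the set of vertices $v$ for which $\nu$ is non-trivial on $\C(t_v)$. It contains no roots. Unless both ends of $e$ lie in $U$, the valuation $\nu_e$ is trivial or a multiple of some $\ord_P$. So an edge missing $U$ contributes at least $0$ to \eqref{key}. An edge with exactly one end $v\in U$ contributes at least $1/\deg v$, and strictly more if $E_P>0$.

If $U=\emptyset$, then $\nu(\omega_\psi)\ge0$. This is clear when all $\nu_e$ are trivial, and otherwise we choose $e_0$ with $\nu_{e_0}$ non-trivial. If $U=\{v\}$, then again $\nu(\omega_\psi)\ge0$. The inequality is strict if $\psi=\phi'$ and $\nu(t_v)<0$.

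Suppose that $|U|\ge2$ and $\psi=\phi$. Then $c_\phi=\beta b_1+\alpha b_2\ge0$ by \eqref{b}, so the edges inside $U$ also contribute at least $0$. We check that the total exceeds $1$.
\begin{itemize}
\item In $D_\ell$, at least six edges leave $U$. Each vertex in the first or last layer met by $U$ sends two edges outwards. If these layers contain only one vertex of $U$ each, two further edges leave $U$ between the first layer and the next.
\item In $T_\ell$, a connected set with $i\ge1$ vertices on the $x$-side has $2i+2$ outgoing edges. These contribute at least $1$, and more unless the set is a single vertex. A single vertex on the $y$-side contributes at least $1$.
\item In $P_\ell$, each interval of $U$ contributes at least $1$. If $U$ is one interval, consider an end vertex. Either its edge inside $U$ contributes a positive amount or, by (C), its other edge contributes more than $1/2$.
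\end{itemize}
Thus $\nu(\omega_\phi)>0$ whenever $|U|\ge2$.

Only finitely many divisors of $V$ have $|U|\ge2$. Take $\psi=\phi^{1-\delta}\phi'^{\,\delta}$ with $\delta>0$ small and rational. On the generic fibre, the divisor of $\omega_\psi$ is then effective and its support contains the poles of every inner $t_v$. These functions define a generically finite map on each component of the fibre, so its canonical divisor is big.
\end{proof}

\subsection{Rational slices}

Suppose that $g_1=0$. Then $L=k_1(w)$ by Tsen's theorem. For distinct points $P,Q$ of this curve over $\overline{k_1}$, put $\omega_{PQ}=d\log\frac{w-P}{w-Q}$.

Let $S,T$ be non-zero effective $\Q$-divisors on $X$ with no $x$-constant components. Assume that they have no common component, or that $S=T=R$ and $m_1\ge2$. Let $[S,T]_1$ be the geometric mean of $\omega_{PQ}/dy$ over distinct $P\in S$ and $Q\in T$, weighted by the multiplicities. It is Galois invariant, so it lies in $L^\times\otimes\Q$, and it is $1$-logarithmic. We have
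\begin{equation}\label{bracket}
\Delta_1+\dv[S,T]_1=Z_1(S,T)-\frac{S}{\deg_1S}-\frac{T}{\deg_1T},
\end{equation}
where $Z_1(S,T)$ has only $x$-constant components. It is effective by \eqref{b}. When $g_2=0$, define $[S,T]_2$ and $Z_2(S,T)$ symmetrically.

Now let $g_1=g_2=0$. By L\"uroth's theorem, $k_1=\C(\tilde x)$ and $k_2=\C(\tilde y)$ for some $\tilde x,\tilde y$. Write $\cX_\sigma$ and $\cY_\tau$ for their fibres on $X$, and put $k=\deg_1\cY_\tau=\deg_2\cX_\sigma$.

\begin{lemma}\label{fibre}
For general $\tau$,
\[
m_1k\,Z_1(R,\cY_\tau)=\sum_{o\in R\cap\cY_\tau}\cX_{\tilde x(o)}+Z_1',
\]
where the sum has $m_2$ terms, $Z_1'\ge0$, and the support of $Z_1'$ contains a whole fibre of $\tilde x$.
\end{lemma}

\begin{proof}
Let $\Theta$ be a component of $\cX_\sigma$ of multiplicity $e$, and adjoin an $e$th root $t$ of a local parameter at $\sigma$. Above $\Theta$ there is a fibre component of multiplicity one in a ruled surface. Contracting the other components of that fibre, we get $L(t)=\C(t,w)$, with the line $t=0$ lying above $\Theta$.

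Let $\rho$ and $\pi$ be primitive binary forms over $\C[t]$, of degrees $m_1$ and $k$, that define $R$ and $\cY_\tau$ on the generic fibre. Then
\[
\prod_{P,Q}\omega_{PQ}=\pm\Res(\rho,\pi)\,\rho^{-k}\pi^{-m_1}(dw)^{m_1k}.
\]
As $y$ is non-constant on $t=0$, the function $dw/dy$ is a unit there. So the coefficient of $\Theta$ in $m_1kZ_1(R,\cY_\tau)$ is $\ord_t\Res(\rho,\pi)$. This is at least the number of common zeros of $\rho$ and $\pi$ on $t=0$.

For general $\tau$, the $m_2$ points of $R\cap\cY_\tau$ are distinct and lie over the open set where $\tilde x$ is a $\PP^1$-bundle. Hence $Z_1'\ge0$. Applying $\deg_2$ to \eqref{bracket} gives $\deg_2Z_1'=m_1k\deg_2\Delta_1>0$. We are therefore done if every fibre of $\tilde x$ is irreducible.

Suppose instead that $\cX_\sigma$ is reducible. We show that each of its components $\Theta$ lies in $Z_1'$. The function $\tilde y$ has a point of indeterminacy $o$ on the line $t=0$. Otherwise $(t,\tilde y)$ would be a finite morphism near that line, and $\Theta$ would be the only component of $\cX_\sigma$. Every level curve of $\tilde y$ passes through $o$, so $\pi(o)=0$.

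The vector field $\partial_t-(\tilde y_t/\tilde y_w)\partial_w$ is tangent to the level curves. Near $o$, it has poles only on moving ramification curves, that is, on $\rho=0$. If $\rho(o)\ne0$, it would be regular and non-zero at $o$, and so would have only one integral curve through $o$. Hence $\rho(o)=0$, and the resultant vanishes at $t=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gt}(b)]
Here $4E(1)=\Delta_1+\Delta_2+2R$. Write $\sim$ for $\Q$-linear equivalence. Lemma \ref{fibre} and \eqref{bracket} give $k(m_1\Delta_1+R)\sim Z_1'+m_2\cX_\sigma-m_1\cY_\tau$. Adding the symmetric relation, we obtain
\begin{equation}\label{big}
m_1\Delta_1+m_2\Delta_2+2R\sim(Z_1'+Z_2')/k.
\end{equation}
The support on the right contains whole fibres of $\tilde x$ and $\tilde y$. These are $\Q$-linearly equivalent to positive multiples of the polar divisors of $x$ and $y$.

If $m_1=m_2=1$, choose a general point $o\in R$, and take $\phi_1=[R,\cY_{\tilde y(o)}]_1$ and $\phi_2=[R,\cX_{\tilde x(o)}]_2$. The fibres through $o$ cancel, leaving $4E(\phi)=(Z_1'+Z_2')/k$. So (A) and (B) hold.

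Otherwise we may assume that $m_1\ge2$. Put $\phi_1=[R,R]_1$ and $Z=Z_1(R,R)$. By \eqref{bracket}, $\lambda:=\deg_2Z=\deg_2\Delta_1+2m_2/m_1>1$. With $\phi_2=[R,Z]_2$ we have
\[
\Delta_1+R+\dv\phi_1\ge Z,\qquad\Delta_2+R+\dv\phi_2\ge-Z/\lambda .
\]
Adding these proves (A). They also show that for small rational $\delta>0$, the divisor
\[
(1-\delta m_1)(\Delta_1+R)+(1-\delta m_2)(\Delta_2+R)
\]
is equivalent to an effective one. Its difference from $4E(1)$ is at least $\delta$ times the left side of \eqref{big}. This proves (B).
\end{proof}

\subsection{Elliptic slices}

\begin{proof}[Proof of Proposition \ref{gt}(c) and (d)]
The curve $L/\C(x)$ is a double cover of the $y$-line with four branch points $y_1,\dots,y_4$. Let $\phi_1$ be the geometric mean of the functions $\omega_{y_iy_j}/dy$, formed on the $y$-line. It is $1$-logarithmic.

The form $\phi_1\,dy$ has poles of order $1/2$ at the branch points, so it has no zeros or poles on the double cover. Thus $Z_1=\Delta_1+\dv\phi_1$ has only $x$-constant components. It is effective by \eqref{b}, and $\deg_2Z_1=\deg_2\Delta_1=m_2$. Being invariant under $z\mapsto-z$, it is supported on a non-empty union of whole fibres of $x$.

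In case (c), take $\phi_2=[R,Z_1]_2$ and $Z_2=Z_2(R,Z_1)$. The divisor $Z_2$ is also invariant, and $\deg_1Z_2\ge\deg_1\Delta_2>0$. By \eqref{bracket},
\[
E(\phi)=\tfrac12Z_1+\tfrac14\big(Z_2-(R+Z_1)/m_2\big)+\tfrac14R\ge\tfrac14(Z_1+Z_2).
\]
So (A) and (B) hold.

In case (d), define $\phi_2$ and $Z_2$ in the same way as $\phi_1$ and $Z_1$. Then $E(\phi)=(Z_1+Z_2)/2$, which gives (A) and (B).

For (C), let $\mu$ be centred at $(\sigma,\tau)$, and suppose that the fibre $x=\sigma$ is not in $Z_1$. Extend $\mu$ to $L(y_1,\dots,y_4)$. Each factor $\omega_{y_iy_j}/dy$ has non-negative order along the fibre, and has positive order if $y_i$ and $y_j$ have the same limit in $\PP^1$. So the four limits are distinct, and two of them differ from $\tau$. For this pair $\mu(\omega_{y_iy_j}/\theta_y)>0$. Since all the factors satisfy \eqref{b}, we get $b_1(\mu)>0$ and hence $c_\phi(\mu)>0$. The argument for the fibre $y=\tau$ is the same.
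\end{proof}

\section{Proof of Theorem \ref{main}}

The next proposition identifies the polynomials to which Theorem \ref{graph} never applies. Makhul \cite{Makhul} proved a real-analytic result in the direction from group structure to restrictions on ramification. Fundamental groups were used for a related classification by Tao \cite{Tao}.

\begin{proposition}\label{special}
A polynomial $F$ as in Theorem \ref{main} is special if and only if it is unramified over each of $(x,y)$, $(x,z)$ and $(y,z)$. In that case $\GG$ can be chosen to be elliptic only if $g_1=1$.
\end{proposition}

\begin{proof}
Work over $\Omega=\overline\Q$. If $F$ is special, then $L\subset\Omega(\GG^2)$. Any two of $u,v,u+v$ are coordinates on $\GG^2$, so there is no moving ramification.

For the converse, let $\Omega_1,\Omega_2,\Omega_3$ be the algebraic closures of $\Omega(x),\Omega(y),\Omega(z)$ in $\overline L$. A finite \'etale cover of a product of curves is dominated by a product of covers, because the fundamental group is a product. Hence $L\subset\Omega_i\Omega_j$ for all $i\ne j$. By Galois theory,
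\[
\Omega_1L=\Omega_1M_2=\Omega_1M_3
\]
for finite extensions $M_2/\Omega(y)$ and $M_3/\Omega(z)$.

The smooth projective curves of $M_2$ and $M_3$ become isomorphic over $\Omega_1$, so they are both isomorphic to one curve $Y/\Omega$, of genus $g_1$. Their generic points $v,w$ satisfy $y=g(v)$, $z=h(w)$ and $w=\chi(v)$, where $g,h\in\Omega(Y)$ and $\chi$ is an automorphism over $\Omega_1$. It is not defined over $\Omega$, since $y$ and $z$ are algebraically independent. Hence $g_1\le1$.

We claim that, after a change of coordinates over $\Omega$, we have $w=u+v$ in a group $\GG\subset Y$, with $u\in\GG(\Omega_1)$ non-constant. This is immediate if $g_1=1$. If $g_1=0$, then $\chi\in\mathrm{PGL}_2(\Omega_1)$, and
\[
dw=\frac{\partial\chi}{\partial v}\,\big(dv+\xi(v)\,dx\big)
\]
for a non-zero vector field $\xi\,\partial_v$ on $\PP^1_{\Omega_1}$.

Suppose that this field has a non-constant zero $v_0$. Along the curve $v=v_0$, all of $x,v,w$ are non-constant and $dv\wedge dw$ vanishes. The map $(x,y)$ is unramified along this curve, while $(y,z)$ is ramified. Then $F$ is ramified over $(y,z)$, a contradiction. So the zeros are constant, and by the displayed formula so are their images under $\chi$. If there are two zeros, move them and their images to $0$ and $\infty$; then $w=uv$. If there is a double zero, move it and its image to $\infty$. Then $\chi$ is affine with constant slope, and $w=u+v$ after scaling. This proves the claim.

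If $\Omega(u,x)/\Omega(u)$ ramified above some $u_0\in\GG$, then $\Omega(v,w,x)/\Omega(v,w)$ would ramify along $w-v=u_0$. This is impossible, since $x\in\Omega_2\Omega_3$. Every connected finite \'etale cover of $\GG$ is dominated by multiplication by some integer $m$. So $x=f(u')$ with $mu'=u$. Choosing $v'$ with $mv'=v$, we obtain $F(f(u'),g(mv'),h(m(u'+v')))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) After permuting the variables, $F$ is ramified over $(x,y)$. By B\'ezout's theorem, at most $d^2$ pairs satisfy $F(a,b,z)\equiv0$. So the number of zeros is at most $d\,|G_F\cap(A\times B)|+d^2|C|$, and Theorem \ref{graph} applies.

(ii) Suppose that $\GG,f,g,h$ are defined over $K$ and that $P\in\GG(K)$ has infinite order. The values of $f,g,h$ at $P,2P,\dots,nP$ then give $N_F(n)\gg n^2$. This situation can be reached by a finite extension of $K$. It remains to reach it over $K$ itself when $N_F(n)$ is not $O(n)$.

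Take $\GG$ as in Proposition \ref{special}. Remove from $Z(F)$ a curve, which carries $O(n)$ points of any product, so that the following hold at each remaining point:
\begin{itemize}
\item $F_xF_yF_z\ne0$;
\item the point has a preimage in $\GG^2$ at which $f,g,h$ are finite with non-zero derivatives;
\item the slice $x=a$ through the point has components of genus $g_1$.
\end{itemize}
Components $W$ of these slices still contain arbitrarily many $K$-points. Merel's theorem \cite{Merel} bounds the torsion of elliptic curves over $K$. So if $g_1=1$, we may choose $W$ to have positive rank. Choose a remaining $K$-point $o\in W$, and translate so that $o=(f(0),g(0),h(0))$.

Expand $f,g,h$ in the formal logarithm $t$ of $\GG$, scaled so that $f'(0)=1$. They form the only triple of series through $o$ with $f'(0)=1$ and $F(f(s),g(t),h(s+t))=0$. Indeed, any other triple differs from it by substitutions satisfying $\lambda_1(s)+\lambda_2(t)=\lambda_3(s+t)$, and these must all be the identity. By Galois invariance, the three series have coefficients in $K$.

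Replace $\GG$ by its quotient by the common periods of $f,g,h$. These functions and their derivatives then generate $\Omega(\GG)$. They therefore give $\GG$ a $K$-structure in which the origin, the vector field $d/dt$, and hence the group law, are defined over $K$. If $\GG$ is additive or a torus, it has a $K$-point of infinite order. If it is elliptic, then $(g,h)$ induces a $K$-isogeny to the smooth model of $W$, so it has positive rank.
\end{proof}

\section{Proofs of the applications}

\begin{proof}[Proof of Corollary \ref{circles}]
Let $p_1,p_2$ be the centres and put $m=\|p_1-p_2\|^2$. If $w\in\Q^2$ has squared distances $a,b$ from them, then
\[
4ma-(a-b+m)^2=4\det(w-p_1,\,p_2-p_1)^2 .
\]
Each pair $(a,b)$ comes from at most two points. Apply Theorem \ref{squares} to the irreducible polynomial $4mx-(x-y+m)^2$. For rational radii, apply it instead to
\[
4mx^2-(x^2-y^2+m)^2=-\prod(x\pm y\pm\sqrt m),
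\]
which is squarefree of degree four in each variable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sumprod}]
For an edge $(a,b)$, the polynomial $x^2-4y$ takes the value $(a-b)^2$ at $(a+b,ab)$. The polynomial $(y-x-\alpha\beta)^2-4\alpha\beta x$ takes the value $(\beta a-\alpha b)^2$ at $(ab,(a+\alpha)(b+\beta))$. Both are irreducible, and each pair of arguments comes from at most two edges. If the two sets in question have size at most $n$, Theorem \ref{squares} gives $|G|\ll n^{3/2+\eps}$.
\end{proof}

\end{document}
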